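# Minimum path cover in parameterized linear time: augment to the latest end

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cáceres, Cairo, Mumey, Rizzi and Tomescu showed that a minimum path cover of a DAG with $n$ vertices, $m$ edges and width $k$ can be computed in $O(k^3n+m)$ time, and later in $O(k^2n+m)$ time. We give a short, self-contained proof of the stronger bound. We insert the vertices in topological order into a chain partition, always augmenting to the latest chain end that can be reached. Each augmenting path then lies between that end and the new vertex, and every vertex belongs to at most $k$ of these intervals.

## 1. Introduction

A *path cover* of a directed acyclic graph (DAG) $G$ is a set of directed paths, not necessarily disjoint, that together contain every vertex. The *width* $k$ of $G$ is the minimum size of a path cover. We assume adjacency lists and the usual RAM model.

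**Theorem.** *A minimum path cover of a DAG with $n$ vertices, $m$ edges and width $k$ can be computed deterministically, without knowing $k$, in time*
$$O\bigl(m+kn+k\min\{m,kn\}\bigr)\subseteq O(k^2n+m).$$

### Previous results

Dilworth [6] proved that the width equals the maximum size of an antichain. Fulkerson [8] reduced the problem to bipartite matching in the transitive closure. Felsner, Raghavan and Spinrad [7] obtained $O(kn^2)$ time for transitive DAGs, and Mäkinen et al. [11] obtained $O(k(n+m)\log n)$ for all DAGs. Almost-linear maximum flow [5] gives faster algorithms for large $k$ (see [4]), but it does not give linear time for fixed $k$.

The first algorithm that is linear for fixed $k$ is the $O(k^3n+m)$ algorithm of Cáceres, Cairo, Mumey, Rizzi and Tomescu [1, Theorem 3]. It maintains a minimum flow in an auxiliary network, a path decomposition of that flow, and vertex levels subject to three invariants. Each step searches the residual network layer by layer, splices flow paths, reassigns levels, and possibly merges layers.

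The same authors improved the bound to $O(k^2n+m)$ [2]. That algorithm keeps the flow and the levels, and replaces the path decomposition by a system of links to antichains that separate the layers. Both algorithms are described and implemented in [3]. To my knowledge, these are the only previous proofs of a parameterized linear bound polynomial in $k$.

### What is new

The contribution is a simpler algorithm and proof, achieving the bound of [2]. The theorem implies all three running-time theorems for path cover in [1], including the parallel one, for which one processor suffices. We do not treat the separate result of [1] on covers with fewer than $2n$ distinct edges.

The new observation is that choosing the latest reachable chain end confines each augmentation to an interval of the topological order. These intervals have total length at most $kn$, so we can afford to process each of them in full. This makes the machinery of [1, 2] unnecessary:

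| | In [1, 2] | Here |
|---|---|---|
| State | Flow and levels | Successor pointers |
| Invariants | Three conditions on levels | One inequality |
| Search | One queue per layer | One backward sweep |
| Updates | Relabelling, merging, and splicing or back links | Shift pointers, then copy chain numbers in one loop |
| Amortization | Evolution of the layers | Count the chain ends after a vertex |

Several ingredients are borrowed, and all are reproved here. Chains as matchings, alternating paths, and the extraction of an antichain are classical [8]. Incremental insertion in topological order appears in [9, 1]. Keeping one incoming edge per chain is the sparsification of [1], based on an idea of Jagadish [10]. Our invariant is the familiar exchange condition for vertex-weighted matchings, with topological positions as weights.

## 2. The insertion rule

Number the vertices $1,\dots,n$ in topological order, in $O(n+m)$ time. All intervals below are intervals of integers. Write $x\prec y$, and call $x$ an *ancestor* of $y$, if $G$ has a path with at least one edge from $x$ to $y$. Every such path lies in $[x,y]$.

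A *chain* is a nonempty sequence $a_1\prec\dots\prec a_r$, with *start* $a_1$ and *end* $a_r$. We represent a partition of $[1,v]$ into chains by its successor map $s$, which is undefined at the ends. Conversely, every injective partial map $s$ on $[1,v]$ with $x\prec s(x)$ represents a chain partition.

The *exchange graph* $H$ of the partition has vertex set $[0,v]$ and the following arcs:

- $x\to y$ whenever $s(x)$ is defined and $y\prec s(x)$;
- $0\to y$ whenever $y$ is an ancestor of some start.

An arc of the first kind says that $y$ could take over the successor of $x$. The extra vertex $0$ belongs to no chain and is not an end. The word "reaches" always refers to the exchange graph and allows paths of length zero. The algorithm never builds this graph.

Begin with the empty partition, and insert $v=1,\dots,n$ as follows.

> **Rule.** Let $H$ be the exchange graph of the current partition of $[1,v-1]$. Let $R$ be the set of vertices reachable in $H$ from ancestors of $v$. Let $e$ be the **largest** end in $R$, or $e=0$ if $R$ contains no end.
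>
> If $e=0$, make $v$ a new chain.
>
> If $e>0$, take any simple path $x_1\to\dots\to x_r=e$ in $H$ with $x_1\prec v$, and change the successors along it to
> $$s'(x_1)=v,\qquad s'(x_i)=s(x_{i-1})\quad(2\le i\le r).$$

When $e>0$, the new map $s'$ is injective and satisfies $x\prec s'(x)$. It therefore represents a chain partition of $[1,v]$, and this partition has the same starts as before. In both cases $v$ becomes an end, and the only other change to the set of ends is the loss of $e$ if $e>0$. The number of chains never decreases.

**Lemma 1 (invariant).** *At all times, if $x$ reaches an end $f$, then $f\le x$.*

*Proof.* Initially there are no ends. Suppose the claim holds for $H$, and let $H'$ be the exchange graph after inserting $v$. Put $P=\{0\}$ if $e=0$, and $P=\{x_1,\dots,x_r\}$ otherwise.

Call an arc of $H'$ *new* if it is not in $H$. Every new arc goes from $P$ into $R$: new arcs out of $0$ or $x_1$ go to ancestors of $v$, and each $x_i$ with $i\ge2$ inherits the out-neighbours of $x_{i-1}\in R$. No arc of $H$ leaves $R$, so no arc of $H'$ does.

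Consider a path in $H'$ from $x$ to an end $f\ne x$. Since $v$ is isolated in $H'$, the path avoids $v$, and $f$ was already an end before the insertion. If the path has no new arc, then $f\le x$ by induction.

Otherwise, split the path at its first new arc. The part before this arc shows that $x$ reaches $P$ in $H$. Hence $e\le x$: this is trivial if $e=0$, and if $e>0$ it follows by induction, because every vertex of $P$ reaches $e$ in $H$. The part after this arc stays in $R$, so $f\le e$ by the choice of $e$. Thus $f\le e\le x$. ∎

**Lemma 2 (optimality).** *The final partition has exactly $k$ chains. Hence there are never more than $k$ chains.*

*Proof.* Let $c$ be the final number of chains, and let $Z$ be the set of vertices reachable from $0$. By Lemma 1, $Z$ contains no end. We may therefore select from each chain its first vertex outside $Z$.

A selected vertex is either a start or the successor of a vertex of $Z$. In both cases all its ancestors lie in $Z$. So no selected vertex is an ancestor of another, and each path of $G$ contains at most one of them. This gives $c\le k$. Every chain is contained in a path of $G$, so $k\le c$. ∎

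Call $W_v=[e+1,v]$ the *window* of the insertion of $v$.

**Lemma 3 (windows).**

(a) *If $e>0$, every path allowed by the rule has $x_1,\dots,x_{r-1}\in W_v$.*

(b) *Every vertex belongs to at most $k$ of the windows $W_1,\dots,W_n$.*

*Proof.* (a) Each $x_i$ reaches $e$, so $e\le x_i<v$ by Lemma 1. Since the path is simple, only $x_r$ equals $e$.

(b) Fix a vertex $z$ and count the ends that are at least $z$. The count is zero before $z$ is inserted. Inserting $v\ge z$ raises it by one if $e<z$, that is, if $z\in W_v$, and leaves it unchanged otherwise. The final count is at most $k$ by Lemma 2. ∎

## 3. Implementation

It remains to carry out the rule while scanning only the incoming edges of the window. As $e$ is not known in advance, we lower a threshold $t$ until we find it.

We store the number $c$ of chains, initially $0$. For each inserted vertex $x$ we store its successor `s[x]`, the number `id[x]` of its chain, and a list `In[x]` of *kept* in-neighbours. A vertex $y$ is *marked* if its pointer `from[y]` is defined. No vertex is marked between insertions. Setting `s[v] = v` during the insertion of $v$ avoids a special case.

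```
Insert(v):
 1  In[v] := the largest in-neighbour of v in each chain that has one
 2  s[v] := v;  t := v-1;  Scan(v, v)
 3  while t > 0 and t is not a marked end:
 4      if t is marked: Expand(t)
 5      t := t-1
 6  if t = 0: { c := c+1;  id[v] := c }
 7  else:
 8      x := t;  while x != v: { s[x] := s[from[x]];  x := from[x] }
 9      for x = t, ..., v-1: if s[x] is defined: id[s[x]] := id[x]
10  make s[v] undefined;  unmark the marked vertices

Expand(x):
    Scan(x, from[x])
    if s[x] is defined: Scan(s[x], x)

Scan(z, p):
    for each y in In[z]:
        if y is unmarked:
            from[y] := p
            if y > t: Expand(y)
```

**Lemma 4.** *`Insert(v)` carries out the rule and maintains the chain numbers. It takes time*
$$O\Bigl(k+\deg^-(v)+\sum_{z\in W_v}\bigl(1+|\mathrm{In}[z]|\bigr)\Bigr),$$
*where $\deg^-(v)$ is the in-degree of $v$ in $G$. Afterwards $|\mathrm{In}[v]|\le k$, and whenever $y\prec z\le v$ there is a path of kept edges from $y$ to $z$.*

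*Proof.* We use induction on $v$.

*Kept edges.* Line 1 takes $O(k+\deg^-(v))$ time, using an array indexed by chain number, and keeps at most $k$ edges. If it drops an edge $(u,v)$, it keeps an edge $(u',v)$ with $u\prec u'$. By induction, kept edges lead from $u$ to $u'$. So every dropped edge can be replaced by a path of kept edges.

*Only vertices of $R$ are marked.* By induction over the calls, every call `Scan(z,p)` has $z=s[p]$ or $z\prec s[p]$, where $p$ is either $v$ or already marked. Thus every marked $y$ satisfies
$$y\prec s[\mathrm{from}[y]],$$
and $\mathrm{from}[y]$ is either $v$ or a vertex marked before $y$. The `from` pointers therefore trace, backwards, a simple path in $H$ from an ancestor of $v$ to $y$. In particular $y\in R$, so the loop of line 3 cannot stop while $t>e$.

*The loop stops at $t=e$.* At every test of line 3, the vertices expanded so far are exactly the marked vertices greater than $t$. Each was expanded once, either when it was marked or when the threshold arrived at it.

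If $e=0$, the loop stops at $t=0$. Suppose $e>0$, and consider the test with $t=e$. At that moment:

> If `In[z]` has been scanned in this insertion, then every $y\prec z$ with $y\ge e$ is marked.

To see this, walk backwards along a path of kept edges from $y$ to $z$. Its inner vertices exceed $e$. Each in turn is therefore marked and expanded, which ensures that the vertex before it is marked.

Now take a path $x_1\to\dots\to x_r=e$ allowed by the rule. The vertex $x_1$ is marked because `In[v]` was scanned. If $x_i$ is marked and $i<r$, then $x_i>e$ by Lemma 3(a), so $x_i$ was expanded. The list of $s(x_i)$ was therefore scanned, and $x_{i+1}$ is marked. Hence $e$ is marked and the loop stops.

*The update.* If $e=0$, line 6 creates the new chain. Otherwise, line 8 applies the rule to the path traced by the `from` pointers. This changes neither the starts nor the successor of any vertex below $e$. So in each resulting chain, the stored numbers are already correct up to and including the first vertex that is at least $e$, or throughout if there is no such vertex. Line 9 runs in increasing order and copies the number along the rest of the chain.

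*Time.* Only vertices of $[e+1,v-1]$ are expanded, each at most once. During the search their successors are distinct and lie in the same interval. So only lists of vertices of $W_v$ are scanned, each at most twice. If we record the marked vertices in a list, unmarking costs no more than marking. The remaining work in lines 2–10 is $O(|W_v|)$, using Lemma 3(a) for line 8. ∎

**Proof of the Theorem.** Run `Insert(1)`, …, `Insert(n)`. Let $m'\le\min\{m,kn\}$ be the number of kept edges. By Lemmas 4 and 3(b), the total time is
$$O\Bigl(kn+m+k\sum_{z=1}^n\bigl(1+|\mathrm{In}[z]|\bigr)\Bigr)=O(m+kn+km').$$
By Lemma 2, the result is a partition into $k$ chains.

To extend a chain to a path of $G$, join each of its vertices $x$, other than the end, to $s(x)$ by a path of kept edges. Such a path exists by Lemma 4 and lies in $[x,s(x)]$. A backward search from $s(x)$ confined to this interval finds one, scanning only the lists of vertices in $[x+1,s(x)]$. Along a single chain these latter intervals are disjoint, so each chain costs $O(n+m')$.

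The resulting $k$ paths cover $G$, and the total time remains $O(m+kn+km')$. ∎

## References

1. M. Cáceres, M. Cairo, B. Mumey, R. Rizzi, A. I. Tomescu. Sparsifying, shrinking and splicing for minimum path cover in parameterized linear time. *SODA 2022*, 359–376. arXiv:2107.05717. Theorem numbers refer to the arXiv version.
2. M. Cáceres, M. Cairo, B. Mumey, R. Rizzi, A. I. Tomescu. Minimum path cover in parameterized linear time. arXiv:2211.09659, 2022.
3. M. Cáceres, B. Mumey, S. Toivonen, A. I. Tomescu. Practical minimum path cover. *SEA 2024*, LIPIcs 301, 3:1–3:19. Preprint: Minimum path cover: the power of parameterization, arXiv:2308.08960.
4. M. Cáceres. Minimum chain cover in almost linear time. arXiv:2305.02166, 2023.
5. L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. *FOCS 2022*.
6. R. P. Dilworth. A decomposition theorem for partially ordered sets. *Annals of Mathematics* 51 (1950), 161–166.
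7. S. Felsner, V. Raghavan, J. Spinrad. Recognition algorithms for orders of small width and graphs of small Dilworth number. *Order* 20 (2003), 351–364.
8. D. R. Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. *Proceedings of the AMS* 7 (1956), 701–702.
9. S. Ikiz, V. K. Garg. Efficient incremental optimal chain partition of distributed program traces. *ICDCS 2006*.
10. H. V. Jagadish. A compression technique to materialize transitive closure. *ACM Transactions on Database Systems* 15 (1990), 558–598.
11. V. Mäkinen, A. I. Tomescu, A. Kuosmanen, T. Paavilainen, T. Gagie, R. Chikhi. Sparse dynamic programming on DAGs with small width. *ACM Transactions on Algorithms* 15 (2019).
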